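\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Adel}{Adel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TC}{\mathbf{T}}
\newcommand{\SC}{\mathbf{S}}
\newcommand{\Mach}{\mathcal{M}}
\newcommand{\Fp}{\mathbb{F}_p}

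\begin{document}

\title[On free abelian tensor categories]{On free abelian tensor categories and the limits of theorem proving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diagram lemmata without exactness hypotheses can be decided by computing in a free abelian category. We determine when they remain decidable in the presence of an exact tensor product. For diagrams described by a finite-dimensional algebra over a computable perfect field, this is the case if and only if the algebra has finite representation type. In infinite type, for instance for two parallel arrows, such lemmata are undecidable in every class of tensor categories that contains the category of vector spaces, and some lemmata that hold for vector spaces fail in other tensor categories. As consequences, identities between sums, intersections and tensor products of four subspaces are undecidable, and in positive characteristic the free symmetric abelian tensor category on a single object is not computable.
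\end{abstract}

\maketitle
\tableofcontents

Some identities of multilinear algebra can be proved by looking at one example. For a subspace $U\subseteq V$ we have
\[
 (U\otimes V)\cap(V\otimes U)=U\otimes U .
\]
Since every pair $(V,U)$ is a direct sum of copies of $(k,k)$ and $(k,0)$, it suffices to check this for a line in a plane. In the same way, a single computation decides any identity between sums, intersections and tensor products of three subspaces. Systems of four subspaces have also been classified, and even their first-order theory is decidable \cite{Baur}. Nevertheless, we will see that no algorithm decides the corresponding identities for four subspaces.

In the absence of tensor products, one example is always enough. It lives in the free abelian category of Freyd \cite{Freyd} and Adelman \cite{Adelman}. Posur \cite{Posur} showed that this category is computable for every finite acyclic quiver with relations, and he used it to turn proofs of diagram lemmata into computations. His paper ends by asking for a constructive treatment of Serre quotients of free abelian categories.

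Tensor products lead to a Serre quotient of particular interest. Barbieri-Viale, Huber and Prest \cite{BHP} put a right exact tensor product on the free abelian category of an additive symmetric monoidal category $\mathbf{C}$. Barbieri-Viale and Kahn \cite{BK} make it exact by passing to a Serre quotient $T(\mathbf{C})$, the \emph{free symmetric abelian tensor category} of $\mathbf{C}$. They apply it to motives, and they point out that it has been computed in very few cases. A computation in such a category proves a lemma for vector spaces, group representations and sheaves of vector spaces at once. In this paper we determine
\begin{enumerate}
 \item for which diagrams lemmata with tensor products can be decided,
 \item for which diagrams they can be proved by chasing elements of vector spaces.
\end{enumerate}

By a \emph{tensor category} we mean an abelian monoidal category whose tensor product is exact in each variable. We describe the shape of a diagram by an algebra $A$, such as the path algebra of a quiver with relations, so that a diagram is an object $M$ with an action of $A$. A \emph{tensor lemma of degree $n$} is an inclusion $\ker\beta\subseteq\im\alpha$, where $\alpha$ and $\beta$ are matrices over $A^{\otimes n}$ acting on direct sums of copies of $M^{\otimes n}$. It has no hypotheses.

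\begin{maintheorem}\label{thm:A}
Let $A$ be a finite-dimensional algebra over a computable perfect field $k$. The following are equivalent.
\begin{enumerate}
 \item $A$ has finite representation type.
 \item It is decidable whether a tensor lemma for $A$ holds in all tensor categories.
 \item It is decidable whether a tensor lemma for $A$ holds for all $A$-modules.
 \item Every tensor lemma that holds for all $A$-modules holds in all tensor categories.
\end{enumerate}
If $A$ has infinite representation type, then validity of tensor lemmata of degree $12$ is undecidable in every class of tensor categories that contains the category of finite-dimensional $k$-vector spaces. In this case the problem in \textup{(2)} is $\Sigma_1$-complete and the problem in \textup{(3)} is $\Pi_1$-complete.
\end{maintheorem}

In particular, the undecidability persists if we admit only symmetric, rigid or Tannakian categories. If the symmetry may be used in the lemmata, the characteristic starts to matter. Let $\SC(A)$ be the free additive symmetric monoidal category on an object with an action of $A$.

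\begin{maintheorem}\label{thm:B}
Let $A\neq0$ be a finite-dimensional algebra over a computable perfect field $k$. Then $T(\SC(A))$ is computable if and only if $A$ has finite representation type and $k$ has characteristic $0$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Fix any field. Consider inclusions between subspaces of $V^{\otimes n}$ that are built from $V$ and subspaces $U_1,\dots,U_m\subseteq V$ by sums, intersections and tensor products. Whether such an inclusion holds for all $(V;U_1,\dots,U_m)$ is decidable for $m\le3$ and undecidable for $m\geq4$.
\end{maintheorem}

Without tensor products, the inclusions in Theorem \ref{thm:C} are decidable for every $m$ \cite{HC}. Diagram chasing with arbitrary exactness hypotheses is undecidable by Hutchinson \cite{Hutchinson}, see also Lipshitz \cite{Lipshitz}. For a fixed algebra, Prest \cite{Prest88} conjectured that the border of decidability for the theory of modules lies between tame and wild type. With tensor products no hypotheses are needed, and the border moves to the one between finite and infinite type. A similar effect of tensor products is known for positivity in free $*$-algebras \cite{MSZ}. Our use of counter machines \cite{Minsky} to separate provable statements from those with finite counterexamples is in the tradition of Gurevich \cite{Gurevich}. The passage from the Kronecker quiver to all algebras of infinite type rests on Bongartz's form of the second Brauer--Thrall theorem \cite{Bongartz}.

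In Section \ref{sec:computing}, we express tensor lemmata as objects of Adelman categories and treat finite representation type.

Section \ref{sec:undecidable} contains the two main ideas. First, a tensor product can absorb exactness hypotheses, by means of the additivity of traces (Theorem \ref{thm:elimination}). Second, the tensor square of a Jordan block contains a counter that can be raised, lowered and tested for zero (Construction \ref{con:counters}). Together they give Theorem \ref{thm:A}.

In Section \ref{sec:applications}, we deduce Theorems \ref{thm:C} and \ref{thm:B}. Section \ref{sec:outlook} lists what remains open.

\section{Computing in free abelian tensor categories}\label{sec:computing}

Throughout the paper, $k$ is a field, which is assumed to be computable in statements about algorithms. Algebras, categories and functors are $k$-linear. Morphisms are composed from right to left.

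\subsection{Lemmata as objects of Adelman categories}

\begin{definition}
Let $B$ be an algebra. A \textbf{$B$-object} of an abelian category is an object $N$ with an algebra homomorphism $B\to\End(N)$. A \textbf{lemma over $B$} is a pair $F=(\alpha,\beta)$ of matrices $\alpha\in B^{b\times a}$ and $\beta\in B^{c\times b}$. They define morphisms $N^a\to N^b\to N^c$, and we set
\[
 F(N):=\ker\beta/(\ker\beta\cap\im\alpha).
\]
We say that $F$ \textbf{holds for $N$} if $F(N)=0$.
\end{definition}

The lemmata over $B$ are the objects of the Adelman category $\Adel(B)$ of the category of matrices over $B$. We use the following facts, see \cite{Adelman} and \cite[Subsections 1.4 and 2.1]{Posur}. The category $\Adel(B)$ is abelian, and it is computable if $B$ is finite-dimensional. For each $B$-object $N$, the functor $F\mapsto F(N)$ is exact, and up to isomorphism every exact functor on $\Adel(B)$ has this form. The identity functor corresponds to a $B$-object $U$, the \textbf{universal $B$-object}. We also use that every small abelian category has a faithful exact functor to vector spaces.

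A lemma holds for a direct sum if and only if it holds for each summand. The direct sum of finitely many lemmata is their conjunction.

\begin{remark}\label{rem:implications}
A \textbf{linear implication} is a statement of the form ``for every tuple $v$ with $\beta v=0$ there is a tuple $v'$ with $\gamma v=\delta v'$'', where $\beta,\gamma,\delta$ are matrices over $B$. It is equivalent to the lemma
\[
 \ker\begin{pmatrix}\beta&0\\ \gamma&-1\end{pmatrix}\subseteq\im\begin{pmatrix}1&0\\0&\delta\end{pmatrix}.
\]
We will regard finite conjunctions of linear implications as lemmata in this way.
\end{remark}

\begin{remark}\label{rem:serre}
Suppose that $F$ holds for every $B$-module for which $G$ holds. Then $F$ lies in the Serre subcategory $\langle G\rangle$ generated by $G$, that is, $F$ has a finite filtration whose factors are subquotients of $G$. Indeed, a faithful exact functor from $\Adel(B)/\langle G\rangle$ to vector spaces yields a $B$-module for which exactly the lemmata in $\langle G\rangle$ hold.
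\end{remark}

\subsection{Tensor lemmata}

\begin{definition}
A \textbf{tensor category} is an abelian monoidal category whose tensor product is $k$-bilinear and exact in each variable. A \textbf{tensor lemma of degree $n$ for $A$} is a lemma $F$ over $A^{\otimes n}$. It \textbf{holds} for an $A$-object $M$ of a tensor category if $F(M^{\otimes n})=0$. It holds in a tensor category if it holds for all $A$-objects of that category.

A \textbf{symmetric tensor lemma} is a lemma over the wreath product $A\wr S_n=A^{\otimes n}\rtimes S_n$. It is evaluated on $M^{\otimes n}$ for $A$-objects $M$ of symmetric tensor categories.
\end{definition}

By exactness, $F(X)\otimes G(Y)$ arises from $X\otimes Y$ by applying first $F$ and then $G$. Thus tensor lemmata also cover constructions in which tensor products alternate with kernels and cokernels.

\begin{remark}\label{rem:free}
The objects of $\SC(A)$ are finite sums of tensor powers of a generator. The $n$-th power has endomorphism algebra $A\wr S_n$, and there are no nonzero morphisms between different powers. Hence $\Adel(\SC(A))=\bigoplus_n\Adel(A\wr S_n)$. By \cite[Proposition 4.4]{BK}, the Serre quotient $T(\SC(A))$ of this category is a symmetric tensor category, and it is universal for symmetric monoidal functors from $\SC(A)$ to symmetric tensor categories. So a symmetric tensor lemma becomes zero in $T(\SC(A))$ if and only if it holds in all symmetric tensor categories.

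A Serre quotient of a computable abelian category is computable if membership in the Serre subcategory is decidable \cite{BL}. Conversely, computability lets us decide whether $\mathrm{id}_F=0$. Therefore, for finite-dimensional $A$, the category $T(\SC(A))$ is computable if and only if it is decidable whether a symmetric tensor lemma holds in all symmetric tensor categories.
\end{remark}

\subsection{Universal instances in finite representation type}

\begin{theorem}\label{thm:finite}
Let $k$ be perfect and let $A$ be a finite-dimensional algebra of finite representation type. Let $E$ be the direct sum of its indecomposable modules, one of each isomorphism class. A tensor lemma that holds for $E$ holds in every tensor category.
\end{theorem}

\begin{proof}
Let $\Gamma=\End_A(E)$. The category $\Adel(A)$ is the category of finitely presented functors on finite-dimensional $A$-modules \cite[Chapter 10]{Prest09}. So evaluation at $E$ is an equivalence from $\Adel(A)$ to the category of finite-dimensional $\Gamma$-modules.

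Let $M$ be an $A$-object of a tensor category $\TC$. It defines an exact functor $\widehat M$ from finite-dimensional $\Gamma$-modules to $\TC$ with $\widehat M(E)\cong M$ as $A$-objects. We have $\widehat M\cong P\otimes_\Gamma-$ for the $\Gamma^{\op}$-object $P=\widehat M(\Gamma)$. Consider the right exact functor $\Psi=P^{\otimes n}\otimes_{\Gamma^{\otimes n}}-$ on finite-dimensional $\Gamma^{\otimes n}$-modules. Taking presentations, we get natural isomorphisms
\[
 \Psi(N_1\otimes\dots\otimes N_n)\cong\widehat M(N_1)\otimes\dots\otimes\widehat M(N_n).
\]

We claim that $\Psi$ is exact. Let $C_\bullet$ be a resolution of $\overline\Gamma=\Gamma/\operatorname{rad}\Gamma$ by free modules of finite rank. Then $C_\bullet^{\otimes n}$ is a free resolution of $\overline\Gamma^{\otimes n}$. The complex $\Psi(C_\bullet^{\otimes n})\cong\widehat M(C_\bullet)^{\otimes n}$ is exact in positive degrees, because $\widehat M$ and $\otimes$ are exact. So $L_1\Psi(\overline\Gamma^{\otimes n})=0$. Since $k$ is perfect, every simple $\Gamma^{\otimes n}$-module is a direct summand of $\overline\Gamma^{\otimes n}$. Induction on the length gives $L_1\Psi=0$, which proves the claim.

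It follows that $F(M^{\otimes n})\cong F(\Psi(E^{\otimes n}))\cong\Psi(F(E^{\otimes n}))$ for every tensor lemma $F$ of degree $n$.
\end{proof}

\begin{corollary}\label{cor:finite}
Suppose in addition that $k$ has characteristic $0$. A symmetric tensor lemma of degree $n$ that holds for $E^{\oplus n}$ holds in every symmetric tensor category.
\end{corollary}

\begin{proof}
Let $\Ind$ denote induction from $A^{\otimes n}$ to $A\wr S_n$. Since the second algebra is free of finite rank over the first, for each lemma $F$ over $A\wr S_n$ there is a lemma $F'$ over $A^{\otimes n}$ with $F'(N)=F(\Ind N)$ for all $N$. The tensors whose factors come from $n$ different copies of $E$ span a direct summand $\Ind(E^{\otimes n})$ of $(E^{\oplus n})^{\otimes n}$. So if $F$ holds for $E^{\oplus n}$, then $F'$ holds for $E$, and hence for every $M$. As $n!$ is invertible, $M^{\otimes n}$ is a direct summand of $\Ind(M^{\otimes n})$. Thus $F$ holds for $M$.
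\end{proof}

\section{Undecidable tensor lemmata}\label{sec:undecidable}

\subsection{Removing hypotheses by means of traces}

Let $B$ be an algebra with generators $b_1,\dots,b_m$. We turn the implication ``$G$ implies $F$'' into a lemma without hypotheses. The idea is that an endomorphism which acts as zero on $G$ has trace zero on every object of $\langle G\rangle$. Endomorphisms will be replaced by elements of a tensor product.

\begin{construction}\label{con:elimination}
Let $F=(\alpha,\beta)$ and $G=(\gamma,\delta)$ be lemmata over $B$. We define $L(F,G)$ to be the following linear implication about a $B$-bimodule $W$. Let $z\in W$, and let $w,\xi,\eta,\xi',\eta'$ be matrices over $W$ of the appropriate sizes. If
\begin{align}
 &b_jz=zb_j\qquad(1\le j\le m),\label{eq:central}\\
 &z\cdot1=\gamma\xi'+\eta'\delta,\label{eq:G}\\
 &z\cdot1=w+\alpha\xi+\eta\beta,\qquad\beta w=0,\qquad w\alpha=0,\label{eq:F}
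\end{align}
then there are $v_1,\dots,v_m\in W$ with
\[
 \tr w=\sum_j(b_jv_j-v_jb_j).
\]
Here $z\cdot1$ is a scalar matrix, and $\tr w\in W$ is the sum of the diagonal entries of $w$. By Remark \ref{rem:implications}, $L(F,G)$ is a lemma over $B\otimes B^{\op}$.
\end{construction}

\begin{theorem}\label{thm:elimination}
\leavevmode
\begin{enumerate}
 \item Suppose that $F$ holds for every $B$-module for which $G$ holds. Then $L(F,G)$ holds for $X\otimes Y$, for every $B$-object $X$ and every $B^{\op}$-object $Y$ of any tensor category.
 \item Let $I$ be a finite-dimensional $B$-module such that $G(I)=0$ and $\dim F(I)$ is nonzero in $k$. Then $L(F,G)$ fails for $I\otimes I^*$.
\end{enumerate}
\end{theorem}

For the proof, we consider bilinear functors $\Phi$ from $\Adel(B)\times\Adel(B)^{\op}$ to vector spaces. We think of an element $\zeta\in\Phi(H,H')$ as an arrow $H'\to H$, and accordingly write $f\zeta$ and $\zeta f$ for the two actions of a morphism $f$. If $\Phi$ is exact in each variable, then such arrows behave like morphisms with respect to kernels and cokernels. Moreover, they extend along every monomorphism.

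\begin{lemma}\label{lem:extension}
Let $\Phi$ be exact in each variable, and let $z\in\Phi(U,U)$ satisfy $bz=zb$ for all $b\in B$. Then there are elements $z_H\in\Phi(H,H)$ with $z_U=z$ and $fz_H=z_{H'}f$ for all morphisms $f\colon H\to H'$.
\end{lemma}

\begin{proof}
Consider the category of pairs $(H,\zeta)$ with $\zeta\in\Phi(H,H)$. Its morphisms $(H,\zeta)\to(H',\zeta')$ are the $f\colon H\to H'$ with $f\zeta=\zeta'f$. Let $i\colon K\to H$ be the kernel of such an $f$ in $\Adel(B)$. Then $f\zeta i=\zeta'fi=0$, so $\zeta i=i\zeta_K$ for a unique $\zeta_K\in\Phi(K,K)$, and $(K,\zeta_K)$ is a kernel in the category of pairs. Cokernels are obtained dually. The forgetful functor to $\Adel(B)$ preserves kernels and cokernels and reflects isomorphisms. So the category of pairs is abelian, and the forgetful functor is exact.

Now $(U,z)$ is a $B$-object of this category, and we obtain a functor $H\mapsto H(U,z)$. Its composite with the forgetful functor is $H\mapsto H(U)\cong H$. We define $z_H$ as the second component of $H(U,z)$, transported along this natural isomorphism.
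\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elimination}]
(1) A $B^{\op}$-object of $\TC$ is a $B$-object of $\TC^{\op}$. So $H\mapsto H(Y)$ is a contravariant exact functor to $\TC$. Choose a small full abelian subcategory of $\TC$ that contains all $H(X)\otimes H'(Y)$, and a faithful exact functor $\mathcal E$ from it to vector spaces. Set
\[
 \Phi(H,H'):=\mathcal E\big(H(X)\otimes H'(Y)\big).
\]
This functor is exact in each variable because the tensor product is. It suffices to verify $L(F,G)$ for the bimodule $W=\Phi(U,U)=\mathcal E(X\otimes Y)$. Note that $\Phi(U^b,U^a)=W^{b\times a}$.

Suppose that \eqref{eq:central}--\eqref{eq:F} hold. Let $\mu$ be a linear form on $W$ that vanishes on all $b_jv-vb_j$. We must show that $\mu(\tr w)=0$.

\emph{Step 1: a trace.} We apply Lemma \ref{lem:extension} to $\Phi$ and $z$, and also to the functor $(H,H')\mapsto\Phi(H',H)^*$ and $\mu$. This gives elements $z_H\in\Phi(H,H)$ and linear forms $\mu_H$ on $\Phi(H,H)$ with
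\[
 fz_H=z_{H'}f,\qquad\mu_H(\zeta f)=\mu_{H'}(f\zeta)
\]
for all $f\colon H\to H'$ and $\zeta\in\Phi(H,H')$. Taking for $f$ the injections and projections of $U^b$, we see that $z_{U^b}=z\cdot1$ and $\mu_{U^b}=\mu\circ\tr$. Define
\[
 \tau(H):=\mu_H(z_H).
\]

\emph{Step 2: additivity.} Let $0\to H'\xrightarrow{i}H\xrightarrow{q}H''\to0$ be exact. Choose $\zeta'\in\Phi(H',H)$ with $\zeta'i=z_{H'}$. Then $(z_H-i\zeta')i=0$, so $z_H=i\zeta'+\zeta''q$ for some $\zeta''\in\Phi(H,H'')$. From $q\zeta''q=qz_H=z_{H''}q$ we get $q\zeta''=z_{H''}$. Hence
\[
 \tau(H)=\mu_{H'}(\zeta'i)+\mu_{H''}(q\zeta'')=\tau(H')+\tau(H'').
\]
Moreover, if $z_H=0$, then $iz_{H'}=0$ and $z_{H''}q=0$, so $z_{H'}$ and $z_{H''}$ vanish as well.

\emph{Step 3: the meaning of the equations.} Let $i\colon K\to U^b$ be the kernel of $\beta$, and let $q\colon U^b\to C$ be the cokernel of $\alpha$. Then $F$ is the image of $qi$. Write $qi=jg$ with an epimorphism $g\colon K\to F$ and a monomorphism $j\colon F\to C$. Since $\beta w=0$ and $w\alpha=0$, we have $w=i\omega q$ for some $\omega\in\Phi(K,C)$. Multiplying the first equation of \eqref{eq:F} by $q$ on the left and by $i$ on the right gives
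\[
 jz_Fg=qz_{U^b}i=qwi=j(g\omega j)g .
\]
Thus $z_F=g\omega j$, and
\[
 \tau(F)=\mu_K(\omega jg)=\mu_K(\omega qi)=\mu_{U^b}(i\omega q)=\mu(\tr w).
\]
The same computation for \eqref{eq:G}, with $0$ in place of $w$, shows that $z_G=0$.

By Step 2, $\tau$ vanishes on all subquotients of $G$, and hence on $\langle G\rangle$. By Remark \ref{rem:serre} we have $F\in\langle G\rangle$. So $\mu(\tr w)=\tau(F)=0$.

(2) Here $W=\End_k(I)$, and matrices over $W$ are linear maps between powers of $I$. Take $z=\mathrm{id}_I$. Choose a complement of $\ker\beta\cap\im\alpha$ in $\ker\beta$, and let $w$ be a projection of $I^b$ onto this complement that kills $\im\alpha$. Then $\beta w=0$ and $w\alpha=0$. Furthermore, $1-w$ maps $\ker\beta$ into $\im\alpha$, so it has the form $\alpha\xi+\eta\beta$. This gives \eqref{eq:F}. Since $G(I)=0$, the same argument gives \eqref{eq:G}. The endomorphism $\tr w$ of $I$ has trace $\dim F(I)\neq0$, so it is not a sum of commutators.
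\end{proof}

\subsection{Counters in tensor products of Jordan blocks}

\begin{construction}\label{con:counters}
Let $Q$ be the quiver with the eight vertices $0$, $0'$, $c^-$, $c^+$ for $c=1,2,3$, and with arrows
\[
 \iota\colon0\to0',\qquad x_c^-,\,y_c^-\colon c^-\to0',\qquad x_c^+,\,y_c^+\colon0\to c^+.
\]
Each vertex is a source or a sink. From now on, $B$ is the path algebra $kQ$. Consider the following condition on a representation $N$ of $Q$.
\begin{itemize}
 \item[(H0)] The maps $\iota$ and $m_c:=x_c^+\iota^{-1}y_c^-$ for $c=1,2,3$ are bijective.
\end{itemize}
If it holds, we define endomorphisms of $N_0$ by
\[
 u_c:=\iota^{-1}x_c^-m_c^{-1}x_c^+,\qquad d_c:=\iota^{-1}y_c^-m_c^{-1}y_c^+ .
\]
Let $F$ be the lemma over $B$ with $\alpha=0$ and
\[
 F(N)=\{v\in N_0\mid y_1^+v=y_2^+v=y_3^+v=0\}.
\]

For $r,s\ge2$, put $r_1=r_2=r$ and $r_3=s$, and let
\[
 O:=\bigotimes_{c=1}^3k[x_c,y_c]/(x_c^{r_c},y_c^{r_c}).
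\]
This algebra is $\mathbb Z^3$-graded, with $x_c$ and $y_c$ of degree the $c$-th unit vector $\varepsilon_c$. Let $X_O$ be the representation of $Q$ with $O$ at every vertex, in which $\iota,x_c^\pm,y_c^\pm$ act as $1,x_c,y_c$. For $\delta\in\mathbb Z^3$, place $O_\delta$ at $0$ and $0'$, and place $O_{\delta\pm\varepsilon_c}$ at $c^\pm$. This defines a subrepresentation, and $X_O$ is the direct sum of these. We let $I(r,s)$ be the summand for $\delta=(r-1,r-1,s-1)$.
\end{construction}

\begin{lemma}\label{lem:counters}
The representation $I=I(r,s)$ satisfies \textup{(H0)}. We have $I_0=k^r\otimes k^r\otimes k^s$, and $u_c,d_c$ act on the standard basis $e_0,\dots,e_{r_c-1}$ of the $c$-th factor by
\[
 u_ce_i=e_{i+1},\qquad d_ce_i=e_{i-1},\qquad\text{where }e_{-1}=e_{r_c}=0.
\]
The space $F(I)$ is spanned by $e_0\otimes e_0\otimes e_0$.
\end{lemma}

\begin{proof}
It suffices to consider one factor $k[x,y]/(x^r,y^r)$. Its part of degree $r-1$ has the basis $e_i=x^iy^{r-1-i}$ for $0\le i\le r-1$. Multiplication by $xy$ maps the basis $x^iy^{r-2-i}$ of degree $r-2$ to the basis $x^{i+1}y^{r-1-i}$ of degree $r$, where $0\le i\le r-2$. So it is bijective. Multiplication by $x$ kills $e_{r-1}$, and $x(xy)^{-1}x$ sends every other $e_i$ to $e_{i+1}$. Multiplication by $y$ has kernel $ke_0$, and $y(xy)^{-1}y$ sends every other $e_i$ to $e_{i-1}$.
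\end{proof}

A \textbf{two-counter machine} has states $1,\dots,\ell$ and two counters with values in $\mathbb Z_{\ge0}$. It starts in state $1$ with both counters zero. There is an accepting and a rejecting state, and in these the machine halts. Every other state carries an instruction of one of two kinds:
\begin{itemize}
 \item raise counter $c$ and go to $j'$;
 \item if counter $c$ is zero, go to $j'$, and otherwise lower it and go to $j''$.
\end{itemize}

\begin{construction}\label{con:machine}
Let $\Mach$ be a two-counter machine, and let $N$ satisfy (H0). For $v\in N_0$, we write $v[j]$ for $v$ placed in the $j$-th summand of $N_0^\ell$. Define an endomorphism $T$ of $N_0^\ell$ according to the instruction of state $j$:
\[
 T(v[j]):=\begin{cases}
  (u_cv)[j']&\text{for the first kind,}\\
  (v-u_cd_cv)[j']+(d_cv)[j'']&\text{for the second kind,}\\
  0&\text{if $j$ is a halting state.}
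 \end{cases}
\]
We let $u_c,d_c$ act diagonally on $N_0^\ell$. For $h\in N_0^\ell$, let $h_{\mathrm{rej}}$ be its component at the rejecting state, and put
\[
 \theta h:=(h-d_1u_1h,\ h-d_2u_2h,\ h_{\mathrm{rej}}).
\]
The map $\theta$ detects overflow and rejection. Using the third counter as a clock, we define
\[
 S:=\{v\in N_0^\ell\mid d_3v=0,\text{ and there is }h\in N_0^\ell\text{ with }h=v+u_3Th\text{ and }\theta h=0\}.
\]
Consider the following conditions.
\begin{itemize}
 \item[(H1)] The maps $u_1,d_1$ commute with $u_2,d_2$.
 \item[(H2)] $v[1]\in S$ for all $v\in F(N)$.
 \item[(H3)] $T(S)\subseteq S$.
 \item[(H4)] $\theta(S)=0$.
\end{itemize}
Condition (H0) is a conjunction of linear implications over $B$. Given (H0), an equation $v'=u_cv$ or $v'=d_cv$ can be replaced by a linear system over $B$ with uniquely determined auxiliary variables. So (H1)--(H4) become linear implications as well. We let $G_\Mach$ be the lemma over $B$ that expresses (H0)--(H4). It can be computed from $\Mach$.
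\end{construction}

\begin{lemma}\label{lem:machine}
\leavevmode
\begin{enumerate}
 \item If $\Mach$ rejects, then $F$ holds for every $B$-module for which $G_\Mach$ holds.
 \item If $\Mach$ accepts, then $G_\Mach$ holds for $I(r,s)$ for all large $r$ and all $s\ge\ell r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ satisfy (H0)--(H4), and let $v\in F(N)$. Then $d_1v=d_2v=0$. Put $v_{a,b}=u_1^au_2^bv$. We show by induction on time that, whenever $\Mach$ is in state $j$ with counter values $a$ and $b$,
\begin{itemize}
 \item[(i)] $v_{a,b}[j]\in S$,
 \item[(ii)] $d_1u_1^{a'+1}v=u_1^{a'}v$ for $0\le a'\le a$, and $d_2u_2^{b'+1}v=u_2^{b'}v$ for $0\le b'\le b$.
\end{itemize}
At the start, (i) is (H2), and (ii) follows from (H4).

Assume (i) and (ii) for a configuration that is not halting. By (H1) and (ii), the vector $d_1v_{a,b}$ is $v_{a-1,b}$ if $a>0$ and is zero if $a=0$. The same holds for $d_2$. Therefore $T$ maps $v_{a,b}[j]$ to the vector belonging to the next configuration, and (H3) gives (i) for it. Statement (ii) needs a proof only if a counter has been raised, say the first one. Then (H4) gives $(1-d_1u_1)u_1^{a+1}u_2^bv=0$. We apply $d_2^b$ and use $d_2^bu_2^bv=v$ to obtain $d_1u_1^{a+2}v=u_1^{a+1}v$. This completes the induction.

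In the rejecting configuration, (i) and (H4) give $v_{a,b}=0$. So $v=d_1^ad_2^bv_{a,b}=0$.

(2) Choose $r$ such that all counter values during the computation are at most $r-2$. Conditions (H0) and (H1) hold by Lemma \ref{lem:counters}. Write $I_0^\ell=Z\otimes k^s$ with $Z=(k^r\otimes k^r)^\ell$. The maps $T$ and $\theta$ act on the factor $Z$ only. The vectors killed by $d_3$ are those of the form $v=v'\otimes e_0$. For these, the equation $h=v+u_3Th$ has the unique solution
\[
 h=\sum_{t<s}T^tv'\otimes e_t .
\]
Since $s\ge\dim Z$, the Cayley--Hamilton theorem gives
\[
 S=\{v'\in Z\mid\theta T^tv'=0\text{ for all }t\ge0\}\otimes e_0 .
\]
This proves (H3) and (H4). For $v'=(e_0\otimes e_0)[1]$, each $T^tv'$ is either zero or equal to $(e_a\otimes e_b)[j]$ for a configuration of the computation. Here $a,b\le r-2$ and $j$ is not rejecting, so $\theta$ kills this vector. This proves (H2).
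\end{proof}

\subsection{From machines to tensor lemmata}

A \textbf{pencil over $A$} is a pair $\pi=(\pi_0,\pi_1)$ of matrices in $A^{b\times a}$. For an $A$-module $M$, it defines a Kronecker module $\pi(M)=(M^a\rightrightarrows M^b)$. Let $\nu_r$ be the nilpotent Jordan block of size $r$, and let $J_r$ be the Kronecker module $k^r\rightrightarrows k^r$ with maps $1$ and $\nu_r$.

\begin{theorem}\label{thm:reduction}
Let $\pi$ be a pencil over an algebra $A$. From a two-counter machine $\Mach$ with $\ell$ states one can compute a tensor lemma $L_\Mach$ of degree $12$ for $A$ with the following properties.
\begin{enumerate}
 \item If $\Mach$ rejects, then $L_\Mach$ holds in every tensor category.
 \item If $\Mach$ accepts, $r$ is large and $s\ge\ell r^2$, then $L_\Mach$ fails for every $A$-module $M$ such that $J_r$ and $J_s$ are direct summands of $\pi(M)$.
\end{enumerate}
\end{theorem}

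\begin{proof}
For an $A$-object $M$, we define a representation $X$ of $Q$. It has $(M^a)^{\otimes6}$ at the sources and $(M^b)^{\otimes6}$ at the sinks. The arrow $\iota$ acts as $\pi_0^{\otimes6}$. The arrows $x_c^\pm$ act as $\pi_1$ in position $2c-1$ and as $\pi_0$ in all other positions. The arrows $y_c^\pm$ act in the same way with position $2c$. The same rule, applied to the opposite quiver, defines a representation $Y$ of $Q^{\op}$.

As an object, $X\otimes Y$ is a direct sum of copies of $M^{\otimes12}$. The algebra $B\otimes B^{\op}$ acts on it by matrices over $A^{\otimes12}$ that do not depend on $M$. Substituting these matrices into $L(F,G_\Mach)$, we get a tensor lemma $L_\Mach$ that holds for $M$ if and only if $L(F,G_\Mach)$ holds for $X\otimes Y$. Now (1) follows from Lemma \ref{lem:machine}(1) and Theorem \ref{thm:elimination}(1).

For (2), take the summand $J_r$ in the first four positions and the summand $J_s$ in the last two. This shows that $X_O$ is a direct summand of $X$. Likewise, $Y$ has a direct summand $Y_O$ with $O$ at every vertex. A Jordan block is similar to its transpose, so $O^*\cong O$ as modules over the polynomial ring in the $x_c,y_c$. Hence $Y_O\cong X_O^*$. For $I=I(r,s)$, it follows that $I\otimes I^*$ is a direct summand of $X\otimes Y$. We have $\dim F(I)=1$ by Lemma \ref{lem:counters}, and $G_\Mach(I)=0$ by Lemma \ref{lem:machine}(2). So $L(F,G_\Mach)$ fails for $I\otimes I^*$ by Theorem \ref{thm:elimination}(2).
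\end{proof}

\begin{example}
For $A=k[x]$, the pencil $(1,x)$ produces every $J_r$. For the Kronecker algebra, the pencil formed by the two arrows does the same.
\end{example}

To find such a pencil in general, we use the following strong form of the second Brauer--Thrall theorem.

\begin{theorem}[Bongartz {\cite[Theorem 6]{Bongartz}}]\label{thm:bongartz}
Let $A$ be a finite-dimensional algebra of infinite representation type over an algebraically closed field. There is an exact functor $\Theta$ from the finite-dimensional Kronecker modules without simple injective summand to the finite-dimensional $A$-modules that preserves indecomposability and sends non-isomorphic modules to non-isomorphic modules.
\end{theorem}

\begin{lemma}\label{lem:pencil}
Let $k$ be perfect and let $A$ be a finite-dimensional algebra of infinite representation type. There is a pencil $\pi$ over $A$ such that every $J_r$ with $r\ge2$ is a direct summand of $\pi(M)$ for some finite-dimensional $A$-module $M$.
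\end{lemma}

\begin{proof}
For a finite-dimensional Kronecker module with maps $\pi_0,\pi_1$, let $h_r$ be the nullity of $\pi_1\otimes1-\pi_0\otimes\nu_r$. This is the dimension of the space of homomorphisms from $J_r$. The almost split sequence
\begin{equation}\label{eq:ar}
 0\to J_r\to J_{r-1}\oplus J_{r+1}\to J_r\to0
\end{equation}
shows that $J_r$ occurs as a direct summand with multiplicity $2h_r-h_{r-1}-h_{r+1}$.

First let $k$ be algebraically closed. Let $\lambda_0,\lambda_1\colon P_0\to P_1$ be the two standard maps between the indecomposable projective Kronecker modules. There are exact sequences
\[
 0\to P_0\otimes k^r\xrightarrow{\ \lambda_1\otimes1-\lambda_0\otimes\nu_r\ }P_1\otimes k^r\to J_r\to0 .
\]
Take $\Theta$ from Theorem \ref{thm:bongartz}. Choose a presentation $A^c\xrightarrow{\rho}A^a\to\Theta P_1\to0$, an epimorphism $A^e\to\Theta P_0$, and lifts $\tilde\lambda_i\colon A^e\to A^a$ of the maps $\Theta\lambda_i$. Then $\Theta J_r$ is the cokernel of
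\[
 (\rho,\tilde\lambda_1)\otimes1-(0,\tilde\lambda_0)\otimes\nu_r\colon\ A^{c+e}\otimes k^r\to A^a\otimes k^r .
\]
Applying $\Hom_A(-,M)$ to $(0,\tilde\lambda_0)$ and $(\rho,\tilde\lambda_1)$, we obtain a pencil $\pi$ with
\[
 h_r(\pi(M))=\dim\Hom_A(\Theta J_r,M)
\]
for all $r$ and $M$. The image of \eqref{eq:ar} under $\Theta$ does not split, because the modules $\Theta J_i$ are indecomposable and pairwise non-isomorphic. Applying $\Hom_A(-,\Theta J_r)$ to it gives $h_{r-1}+h_{r+1}<2h_r$ for $M=\Theta J_r$. So $J_r$ is a summand of $\pi(\Theta J_r)$.

Now let $k$ be perfect. The algebra $A\otimes\bar k$ has infinite representation type \cite{JL}. Its pencil $\pi$ is defined over a finite extension $k'$ of $k$, and so are the cokernels $\Theta J_r$. The numbers $h_r$ do not change under extension of scalars. So the assertion holds for $A\otimes k'$. Replacing elements of $k'$ by matrices over $k$, we get a pencil $\pi'$ over $A$ with $\pi'(M)=\pi(M\otimes_kk')$ as Kronecker modules over $k$. Since $k'/k$ is separable, every $A\otimes k'$-module $M$ is a direct summand of $M\otimes_kk'$. Thus $\pi(M)$ is a direct summand of $\pi'(M)$, and $\pi'$ has the required property.
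\end{proof}

\subsection{The dichotomy}

The sets of accepting and of rejecting two-counter machines are recursively enumerable and effectively inseparable. This follows from the corresponding statement for Turing machines \cite[\S7.7]{Rogers} and Minsky's simulation \cite[Chapter 14]{Minsky}. In particular, no decidable set contains all rejecting machines and no accepting one.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $A$ has finite type. By Theorem \ref{thm:finite}, a tensor lemma holds in all tensor categories if and only if it holds for all modules, if and only if it holds for $E$. The last condition is decided by linear algebra. This proves (2), (3) and (4).

Suppose that $A$ has infinite type. Let $\mathcal V$ be the set of tensor lemmata that hold in all tensor categories. Let $\mathcal R$ be the set of those that fail for some finite-dimensional module. Apply Theorem \ref{thm:reduction} to the pencil of Lemma \ref{lem:pencil}. Taking the direct sum of a module for $J_r$ and a module for $J_s$, we find
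\[
 \Mach\text{ rejects}\ \Longrightarrow\ L_\Mach\in\mathcal V,\qquad\qquad
 \Mach\text{ accepts}\ \Longrightarrow\ L_\Mach\in\mathcal R .
\]
Consider a class of tensor categories that contains the finite-dimensional vector spaces. The set of lemmata that hold in this class contains $\mathcal V$ and is disjoint from $\mathcal R$. So it is undecidable, even in degree $12$. In particular, (2) and (3) fail.

The set $\mathcal R$ is recursively enumerable by a search through all finite-dimensional modules. The set $\mathcal V$ is recursively enumerable by G\"odel's completeness theorem: tensor categories with an $A$-object have a computable set of first-order axioms, and each lemma is a first-order sentence. By the two implications above, $\mathcal V$ and $\mathcal R$ are effectively inseparable. Hence both are creative, and therefore $\Sigma_1$-complete \cite[Chapters 7 and 11]{Rogers}.

The functor $M\mapsto F(M^{\otimes n})$ commutes with directed colimits for every tensor lemma $F$. So the lemmata that hold for all modules form the complement of $\mathcal R$. This set is $\Pi_1$-complete and thus differs from $\mathcal V$. So (4) fails as well.
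\end{proof}

\begin{remark}
In infinite type, the failure of (4) cannot be repaired by adding axioms. The tensor lemmata that are true for vector spaces are not recursively enumerable. So every recursively enumerable system of axioms that is sound for vector spaces leaves some of them unproved.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Four subspaces}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $K$ be the given field and $k$ its prime field. A system of three subspaces is a direct sum of copies of nine indecomposable systems, all defined over $k$. Sums, intersections and tensor products respect the resulting decomposition of $V^{\otimes n}$. So for $m\le3$ it suffices to test an inclusion on the direct sum of these nine systems.

Let $m=4$, and let $A$ be the path algebra over $k$ of the four subspace quiver. It has infinite representation type. A system $(V;U_1,\dots,U_4)$ gives the $A$-module $M=V\oplus U_1\oplus\dots\oplus U_4\subseteq V^5$, on which $A$ acts by restrictions of scalar matrices. Every $A$-module is the direct sum of such a system and of simple modules. Simple modules contribute only Jordan blocks of bounded size to the pencil of Lemma \ref{lem:pencil}. So if $\Mach$ accepts, then $L_\Mach$ fails for a system over $k$, and hence for a system over $K$. If $\Mach$ rejects, then $L_\Mach$ holds for all systems over $K$. It remains to express $L_\Mach$ without matrices.

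Put $W=V^{\otimes12}$. The lemma $L_\Mach$ says that
\[
 (P_1\oplus\dots\oplus P_b)\cap\ker\beta\ \subseteq\ \alpha(P'_1\oplus\dots\oplus P'_a),
\]
where the $P_j,P'_j\subseteq W$ are tensor products of copies of $V$ and the $U_i$, and $\alpha,\beta$ are matrices over $k$. In $k^a\oplus k^b$, let $l'_j$ and $l_j$ be the coordinate lines of the two summands. Let $L_1=0\oplus\ker\beta$, and let $L_2$ be the graph of $-\alpha$. Then the lemma is equivalent to
\begin{equation}\label{eq:lattice}
 \Big(\sum_jP_j\otimes l_j\Big)\cap(W\otimes L_1)\ \subseteq\ \sum_jP'_j\otimes l'_j+W\otimes L_2 .
\end{equation}
We embed $k^{a+b}$ into $(k^2)^{\otimes h}$ for some $h\geq2$ and produce the constant subspaces from $U_1,U_2,U_3$. Set
\begin{gather*}
 D=(U_1+U_2)\cap(U_1+U_3)\cap(U_2+U_3),\\
 D_0=(U_1\cap U_2)+(U_1\cap U_3)+(U_2\cap U_3),\qquad D_i=(U_i\cap D)+D_0\quad(i=1,2,3).
\end{gather*}
By the classification of three subspaces, $D/D_0\cong k^2\otimes_kZ$ for a $K$-vector space $Z$, such that $D_1,D_2,D_3$ correspond to the lines spanned by $(1,0),(0,1),(1,1)$. Let $t_0$ be the sum of the $h$ spaces $D\otimes\dots\otimes D_0\otimes\dots\otimes D$. Then
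\[
 D^{\otimes h}/t_0\cong(k^2)^{\otimes h}\otimes_kZ^{\otimes h}.
\]
The expressions $D_{i_1}\otimes\dots\otimes D_{i_h}+t_0$ yield all coordinate lines of $(k^2)^{\otimes h}$ and the line spanned by $(1,\dots,1)$. These lines form a projective frame. Since $k$ is a prime field and $2^h\ge3$, they generate the whole subspace lattice, by von Staudt's constructions. So for each subspace $L$ we can compute an expression $t_L\supseteq t_0$ with $t_L/t_0=L\otimes_kZ^{\otimes h}$ in every system.

In \eqref{eq:lattice}, replace each constant subspace $L$ by $t_L$, and add $W\otimes t_0$ to both sums over $j$. The resulting inclusion holds for a system if and only if $Z=0$ or $L_\Mach$ holds for it. By adding a direct summand to a counterexample, we can always achieve $Z\neq0$. Hence the inclusion is valid if $\Mach$ rejects and invalid if $\Mach$ accepts.
\end{proof}

\subsection{Symmetric tensor categories in positive characteristic}

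Let $k$ have characteristic $p>0$, and put $n=p^2$. We will find the Jordan blocks in the action of $S_n$ on the $n$-th tensor power of a single object. Call a finite-dimensional $kS_n$-module \textbf{admissible} if it is projective over $S_a\times S_b$ whenever $a+b=n$ and $a,b>0$.

\begin{lemma}\label{lem:admissible}
There is a pencil $\pi$ over $kS_n$ such that every $J_r$ is a direct summand of $\pi(N)$ for some admissible module $N$.
\end{lemma}

\begin{proof}
Let $H=\langle g_1,g_2\rangle\cong(\mathbb Z/p)^2$ be embedded in $S_n$ by its regular action, and put $t_i=g_i-1$. Choose a matrix $\lambda\in\Fp^{2\times2}$ with irreducible characteristic polynomial. On $Z=k^2\otimes k^r$, consider $f=\lambda\otimes1+1\otimes\nu_r$. Let $N'$ be the $kH$-module $k[t_1]/(t_1^p)\otimes Z$, on which $t_2$ acts as $t_1\otimes f$.

The operator $f$ has no eigenvalue in $\Fp$. So $i+jf$ is invertible for $(0,0)\neq(i,j)\in\Fp^2$. Thus $g_1^ig_2^j-1$ acts on $N'$ as $t_1$ times a unit that commutes with $t_1$. It follows that $N'$ is free over every proper subgroup of $H$. Since $H$ is transitive, each of its conjugates meets $S_a\times S_b$ in a proper subgroup. By Mackey's formula, $N=\Ind_H^{S_n}N'$ is admissible, and its restriction to $H$ has $N'$ as a direct summand.

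Define $2\times2$ matrices over $kH$ by
\[
 \pi_0=t_1^{p-1}\cdot1,\qquad\pi_1=t_1^{p-2}t_2\cdot1-t_1^{p-1}\lambda .
\]
Then $\pi(N')$ has the direct summand $Z\otimes k^2\rightrightarrows Z\otimes k^2$ with maps $1$ and $f\otimes1-1\otimes\lambda$. The operator $\lambda\otimes1-1\otimes\lambda$ on $k^2\otimes k^2$ is semisimple and singular. Its kernel therefore contributes a direct summand $J_r$.
\end{proof}

\begin{construction}\label{con:exotic}
Let $N\neq0$ be admissible. We construct a symmetric tensor category $\TC_N$ by changing the category of sequences of representations of symmetric groups in degree $n$. Put
\[
 R_d=kS_d\quad(d<n),\qquad R_n=\End_k(N),\qquad R_d=0\quad(d>n).
\]
There are homomorphisms $kS_d\to R_d$. We define $R_a\otimes R_b\to R_{a+b}$ to be the identity if $a=0$ or $b=0$, and zero if $a+b>n$. Otherwise it is induced by $S_a\times S_b\subseteq S_{a+b}$.

For $\mathbf d\in\mathbb Z_{\ge0}^{12}$, let $R_{\mathbf d}=R_{d_1}\otimes\dots\otimes R_{d_{12}}$. Let $\TC_N$ be the direct sum over all $\mathbf d$ of the categories of finite-dimensional right $R_{\mathbf d}$-modules. For $X$ of degree $\mathbf d$ and $Y$ of degree $\mathbf d'$, define
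\[
 X\otimes Y:=(X\otimes_kY)\otimes_{R_{\mathbf d}\otimes R_{\mathbf d'}}R_{\mathbf d+\mathbf d'}.
\]
The symmetry is $x\otimes y\otimes\rho\mapsto y\otimes x\otimes\sigma\rho$, where $\sigma$ is the image of the permutation that exchanges the two blocks in each of the twelve positions.

Let $V_i$ be the module $k$ in the degree given by the $i$-th unit vector, and put $V=V_1\oplus\dots\oplus V_{12}$. Then $\TC_N$ is a symmetric tensor category. Moreover, a lemma over $k[S_n^{12}]\subseteq kS_{12n}$ that fails for $N^{\otimes12}$ also fails for $V^{\otimes12n}$.
\end{construction}

\begin{proof}[Correctness of the construction]
The maps $R_a\otimes R_b\to R_{a+b}$ are associative and unital. The block permutations conjugate them into the maps $R_b\otimes R_a\to R_{a+b}$, and they satisfy the hexagon and symmetry identities. All of this is trivial if a degree is zero or if the total degree exceeds $n$, and otherwise it is inherited from the symmetric groups. So $\TC_N$ is symmetric monoidal.

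Each $R_{a+b}$ is a projective left $R_a\otimes R_b$-module. The only case that needs an argument is $a+b=n$ with $a,b>0$. Here $\End_k(N)$ is a sum of copies of $N$, which is admissible. Hence the tensor product is exact.

As an object with an action of $S_n^{12}$, the power $V^{\otimes12n}$ has the direct summand
\[
 V_1^{\otimes n}\otimes\dots\otimes V_{12}^{\otimes n}=R_n^{\otimes12},
\]
on which the group acts by left multiplication. The underlying $k[S_n^{12}]$-module is a nonzero sum of copies of $N^{\otimes12}$. Passing to the underlying vector space is exact, so the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Remark \ref{rem:free}, we have to consider the validity of symmetric tensor lemmata in all symmetric tensor categories. For finite type in characteristic $0$, it is decidable by Corollary \ref{cor:finite}. For infinite type, it is undecidable by Theorem \ref{thm:A}, applied to the class of symmetric tensor categories.

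Now let $k$ have characteristic $p$, and let $A\neq0$ be arbitrary. Apply Theorem \ref{thm:reduction} to the algebra $kS_n$ and the pencil of Lemma \ref{lem:admissible}. The resulting $L_\Mach$ is a lemma over $k[S_n^{12}]\subseteq A\wr S_{12n}$. So we can regard it as a symmetric tensor lemma of degree $12p^2$ for $A$.

If $\Mach$ rejects, then it holds for every $A$-object $M$ of a symmetric tensor category, because $M^{\otimes n}$ is a $kS_n$-object. If $\Mach$ accepts, then it fails on $N^{\otimes12}$ for some admissible $N$, since admissible modules are closed under direct sums. By Construction \ref{con:exotic}, it fails on $V^{\otimes12n}$ in $\TC_N$. As it involves only permutations, it also fails for the $A$-object $A\otimes_kV$. So validity is undecidable.
\end{proof}

\section{Conclusion and outlook}\label{sec:outlook}

With an exact tensor product, theorem proving by computation is possible exactly in finite representation type. There it is as simple as one could wish, since one module is a universal instance for all tensor lemmata. Beyond finite type, a classification of the indecomposable modules does not help: the counterexamples in our reduction use nothing but Jordan blocks.

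Several questions remain. Tensor lemmata of degree $1$ are decidable by \cite{Posur}, and we do not know the least degree in which undecidability occurs. Our proof that some lemma true for vector spaces fails in another tensor category is indirect, and a small explicit example would be instructive. Theorem \ref{thm:elimination} uses exactness in an essential way, so we make no claim about tensor products that are only right exact.

Finally, the categories $\TC_N$ are not rigid. Which modules over symmetric groups occur in the tensor powers of objects of rigid symmetric tensor categories is a question studied by Coulembier \cite{Coulembier}. It would be interesting to know whether the case $A=k$ of Theorem \ref{thm:B} has a counterpart for these categories.

\end{document}
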